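\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\tO}{\mathsf{O}}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tC}{\mathsf{C}}
\newcommand{\tD}{\mathsf{D}}

\title{\textbf{Tight Bounds for Testing Depth First Search Numbering}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Czumaj, Sohler and Walzer asked how many neighbor and label queries are needed to test whether the labels of a bounded degree graph are the discovery times of a depth-first search. They proved an upper bound of $O(n^{1/3}/\eps)$ and a lower bound of $\Omega(n^{1/3})$. We close this gap: for every fixed degree bound $d\ge3$, the query complexity is $\Theta(n^{1/3}/\eps^{2/3})$ for all $\eps$ between $1/n$ and an absolute constant.

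We then drop the assumption that $d$ is a constant, and determine the query complexity for all $3\le d\le n$, in the same range of $\eps$, up to polylogarithmic factors. For small constant $\eps$ it is $\widetilde\Theta(d^{2/3}n^{1/3})$ up to $d=n^{1/4}$, then $\widetilde\Theta(d^2)$ up to $d=n^{1/3}$, and $\widetilde\Theta(\sqrt{dn})$ from there on. Our testers have one-sided error, and our lower bounds hold for adaptive testers with two-sided error.
\end{abstract}

\section{Introduction}

\emph{Depth-first search (DFS)} explores a graph by moving from the current vertex to an undiscovered neighbor, backtracking when there is none, and restarting at an undiscovered vertex when a component is exhausted. Many linear time graph algorithms depend on the order in which it discovers the vertices \cite{Tarjan72}.

\begin{definition}[\textbf{DFS numberings}]
A bijective labeling of the vertices of an undirected graph by $[n]=\{1,\dots,n\}$ is a \emph{valid DFS numbering} if some run of DFS discovers the vertices in increasing order of their labels.
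\end{definition}

Czumaj, Sohler and Walzer \cite{CSW25} studied this property in the framework of \emph{property testing}. An algorithm can look up the neighbors and the label of a vertex, but it cannot ask which vertex has a given label. It must distinguish valid numberings from those that cannot be made valid by $\eps n$ edge modifications. For a constant degree bound $d$ they gave testers with $O(n^{1/3}/\eps)$ and $O(\sqrt{n/\eps})$ queries, and a lower bound of $\Omega(n^{1/3})$. These bounds match for constant $\eps$ but not in general. At $\eps=n^{-1/3}$, for instance, they place the complexity between $n^{1/3}$ and $n^{2/3}$.

Our first result is that for every fixed $d\ge3$ and all $1/n\le\eps\le10^{-4}$ the query complexity is
\[
\Theta\bigl(n^{1/3}/\eps^{2/3}\bigr).
\]
In the example above this is $\Theta(n^{5/9})$. Our second result removes the restriction on the degree. Let
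\begin{equation}\label{eq:U}
U(n,d,\eps)=\min\left\{\frac{d\,n^{1/3}}{\eps^{2/3}},\quad
\frac{d^{2/3}n^{1/3}}{\eps^{2/3}}+\frac{d^2}{\eps^2},\quad
\sqrt{\frac{dn}{\eps}}+\frac d\eps\right\}.
\end{equation}
For all $3\le d\le n$ and $1/n\le\eps\le10^{-4}$, the query complexity is $\Omega(U/\log n)$ and $O(U\log^4n)$. Both results follow from Theorems~\ref{thm:lb} and~\ref{thm:ub}.

The lower bound (Theorem~\ref{thm:lb} in Section~\ref{sec:lb}) uses one family of random graphs for all parameters. The graph is divided into windows. Each window may have two hidden features, which are harmless on their own and invalidate the numbering when they occur together. Decoy windows prevent an algorithm that has found one feature from knowing whether it is worth searching for the other.

The upper bound (Theorem~\ref{thm:ub} in Section~\ref{sec:ub}) rests on a structural lemma. We define a local check for each vertex and show that if only $f$ vertices fail it, then all violations of the DFS rule are arranged in $O(f)$ nested families. Thus either sampling finds a failing vertex, or the violations form large bicliques and are found by the birthday paradox.

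\subsection{Related work}

The bounded degree model is due to Goldreich and Ron \cite{GR02}; see \cite{Goldreich17} for background. Label queries were added in \cite{CSW25}, and we know of no later improvement of the bounds given there. We use several ideas from that paper: conflicting pairs, their matchings and the accompanying repair argument, the amortized navigation of the would-be DFS tree, and the grouping of conflicts into bicliques. Our lower bound follows its principle of mixing two good or two bad comb-like gadgets with the same local views. The structural lemma (Lemma~\ref{lem:structure}), the testers for large degrees, and the decoy construction with its analysis are new.

The characterization by conflicting pairs is equivalent to the four-point condition of Corneil and Krueger \cite{CK08}. Nested structures also arise in testing parenthesis languages \cite{PRR03,FMS18,JPR26,Strauss26}. There the input is a string with direct access to every position, and we use none of those results.

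\section{Preliminaries: The model}

The input is a simple undirected graph $G$ of maximum degree at most $d$, where $3\le d\le n$. Every vertex has an \emph{ID} and a \emph{label}, and each of the two is a bijection onto $[n]$. The algorithm knows $n$, $d$ and $\eps$, and refers to vertices by their IDs. It has two kinds of queries.
\begin{itemize}
\item \textbf{Neighbor queries:} for a \emph{slot} $(x,i)$ with $i\in[d]$, return the ID of the $i$th neighbor of $x$, or report that $x$ has fewer than $i$ neighbors.
\item \textbf{Label queries:} return the label of $x$.
\end{itemize}

\begin{definition}[\textbf{$\eps$-far} \cite{CSW25}]
$G$ is \emph{$\eps$-far} if more than $\eps n$ edge insertions and deletions are needed to turn it into a graph of maximum degree at most $d$ for which the same labeling is a valid DFS numbering.
\end{definition}

A \emph{tester} accepts valid inputs and rejects $\eps$-far inputs, each with probability at least $2/3$. It has \emph{one-sided error} if it never rejects a valid input.

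Throughout, $k=\eps n\ge1$, and all implied constants are absolute unless $d$ is said to be fixed. In proofs we identify a vertex with its label. To \emph{read} a vertex is to query its slots, its label and the labels of its neighbors, which takes $O(d)$ queries. To \emph{sample at rate $\rho$} is to select each vertex (or slot) independently with probability $\rho$. The selection is made on IDs and needs no queries.

\section{Basic properties of DFS numberings}

Let $p(v)$ be the largest neighbor of $v$ that is smaller than $v$, and let $p(v)=0$ if there is none. A vertex $v$ and an edge $\{u,w\}$ \emph{conflict}, or form a \emph{conflicting pair}, if
\[
p(v)<u<v<w .
\]

\begin{fact}[{\cite[Section 3]{CSW25}}]\label{fact:char}
The numbering is valid if and only if there is no conflicting pair. In that case $p(v)$ is the DFS parent of $v$, with $p(v)=0$ for the roots.
\end{fact}

A \emph{matching} is a set of conflicting pairs with distinct vertices $v$ and distinct edges. Its maximum size determines the distance to validity up to a constant factor.

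\begin{lemma}\label{lem:dist}
If $G$ has a matching of more than $k$ pairs, then $G$ is $\eps$-far. If $G$ is $\eps$-far, then it has a matching of more than $k/8$ pairs.
\end{lemma}

\begin{proof}
To remove a conflict $(v,e)$, one must delete $e$ or insert an edge whose larger endpoint is $v$. These edits are distinct for distinct pairs of a matching, which proves the first statement. The second is a version of a lemma of \cite{CSW25}. We prove it in Appendix~\ref{app:repair}, with a constant independent of $d$.
\end{proof}

\section{Testing DFS numbering requires $\widetilde\Omega(U)$ queries}\label{sec:lb}

\begin{theorem}\label{thm:lb}
Let $n$ be sufficiently large, $3\le d\le n$ and $1/n\le\eps\le10^{-4}$. Every tester makes $\Omega(U(n,d,\eps)/\log n)$ queries. If $d$ is fixed, then every tester makes $\Omega(n^{1/3}/\eps^{2/3})$ queries.
\end{theorem}

We may assume that $k$ exceeds a large constant $k_0$. Indeed, a tester for $\eps<k_0/n$ is also a tester for $k_0/n$, and this change affects the bounds only by constant factors. Fix a tester that makes $Q\ge1$ queries.

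\subsection{Construction of good and bad random labeled graphs}

Let $b\le\sqrt k$ be a power of two, to be chosen in Section~\ref{sec:lb-final}. Let $L$ be the largest power of two not exceeding $b/(600\eps)$, and set
\[
W=\lfloor n/(17L)\rfloor,\qquad \Delta=\min\{\lfloor(d-1)/2\rfloor,\,WL\}.
\]
Let $K$ be the largest power of two not exceeding $\min\{b,\Delta\}$, and let $s=b/K$. Then
\[
L\ge16b,\qquad W=\Theta(k/b),\qquad WL\ge n/34,\qquad \Delta=\Theta(d),\qquad K=\Theta(\min\{b,d\}).
\]
For sufficiently large constants $C_0$ and $C_1$, put
\[
\rho=\min\{1,\,C_0Q/(WL)\},\qquad m=\lceil C_1(\rho L+\log n)\rceil .
\]

\paragraph{Windows.}
Start with the path $1,2,\dots,n$. Its first $17WL$ vertices form five consecutive intervals: $X$, $P$, $Y$, the \emph{core}, and $Z$. The core and $P$ have $7WL$ vertices each, and the other three have $WL$ each.

The core consists of $W$ \emph{windows}, each made of seven consecutive parts of $L$ vertices. Parts 2, 4 and 6 are the \emph{left}, \emph{middle} and \emph{right zone}. We divide the left and right zones into \emph{cells} of $4b$ consecutive vertices, and the middle zone into cells of $s$ consecutive vertices. In every left cell $a_1<\dots<a_{4b}$ we add the \emph{chords} $\{a_{4i+1},a_{4i+3}\}$ and $\{a_{4i+2},a_{4i+4}\}$ for $0\le i<b$.

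Each window independently chooses a left cell $\alpha$, a right cell $\beta$ and a middle cell $\gamma$, uniformly at random. Write $\alpha=\{a_1<\dots<a_{4b}\}$ and $\beta=\{t_1<\dots<t_{4b}\}$. To \emph{cut} the window is to delete the chords of $\alpha$ and the edges $\{t_{2i-1},t_{2i}\}$ for $i\in[2b]$, and to insert the edges $\{a_{4b+1-j},t_j\}$ for $j\in[4b]$. Cutting preserves all degrees. The path edges, chords and inserted edges that are present form the \emph{skeleton}.

For $\theta\in[0,1/8]$, each window independently receives one of five types. The type determines whether the window is cut and which of its middle cells are \emph{active}.
\begin{center}
\begin{tabular}{c|c|l|c}
type & cut & active cells & probability\\\hline
$\tO$ & no & none & $1/4+\theta$\\
$\tA$ & no & $\gamma$ & $1/4-\theta$\\
$\tC$ & yes & none & $1/4-\theta$\\
$\tB$ & yes & $\gamma$ & $\theta$\\
$\tD$ (decoy) & no & each one independently with probability $1/m$ & $1/4$
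\end{tabular}
\end{center}
A vertex is active if it lies in an active cell.

\paragraph{IDs and remaining edges.}
Outside the core, IDs equal labels. The core has two \emph{classes} of vertices, those in middle zones and all others. Within each class the IDs are a uniformly random permutation of the labels. We add two more kinds of edges.
\begin{itemize}
\item \emph{Padding edges.} Index the core IDs and the vertices of $P$ by $\mathbb Z_{7WL}$. Join the core vertex with index $x$ to $P_{x+i}$ for $1\le i<\Delta$.
\item \emph{Switch edges.} Index the middle IDs and the vertices of each of $X,Y,Z$ by $\mathbb Z_{WL}$, and let $u_x$ be the middle vertex whose ID has index $x$. For every $i\in[K]$, add $\{u_x,Z_{x+i}\}$ and $\{Y_x,X_{x+i}\}$ if $u_x$ is active. Otherwise add $\{u_x,X_{x+i}\}$ and $\{Y_x,Z_{x+i}\}$.
\end{itemize}
The adjacency list of a core vertex starts with its skeleton and padding edges, in uniformly random order. Its switch edges, if any, follow in order of $i$. Any other vertex lists its path edges first and its remaining edges in order of $i$.

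Call the resulting random input $G_\theta$. It is a simple graph of maximum degree at most $2\Delta+1\le d$.

\subsection{Properties of the numberings of $G_0$ and $G_{1/8}$}

\begin{lemma}\label{lem:goodbad}
$G_0$ is always valid, and $G_{1/8}$ is $\eps$-far with probability at least $0.99$.
\end{lemma}

\begin{proof}
Only vertices with $p(v)\ne v-1$ can be in a conflict. These are the vertices $v=t_{2i}$ of cut windows, for which $p(v)=a_{4b+1-2i}$. Consider an edge $\{u,w\}$ with $p(v)<u<v$ and $u<w$. If it is a skeleton edge, then $w\le v$. Otherwise it is a switch edge from an active vertex of this window to $Z$, and it conflicts with $v$.

Hence conflicts occur only in windows of type $\tB$, and $G_0$ is valid by Fact~\ref{fact:char}. In a window of type $\tB$, each of $2b$ vertices conflicts with each of $sK=b$ edges. As $W$ is large, $G_{1/8}$ has at least $W/16$ such windows with probability at least $0.99$. This gives a matching of size at least $bW/16\ge bn/(544L)>k$, and Lemma~\ref{lem:dist} applies.
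\end{proof}

\subsection{Hardness of distinguishing between good and bad labeled graphs}

We first replace the tester by a simpler kind of algorithm. An \emph{explorer} receives a set $S$ consisting of the two end vertices of the core and a sample $S_0$ of the core at rate $\rho$. These vertices are \emph{seen}. The explorer may \emph{open} a seen vertex, which reveals its skeleton neighbors; those in the core become seen. For every seen vertex, the explorer is told the label and whether the vertex is active. In the end it accepts or rejects. We write $\acc(\theta)$ for its acceptance probability on $G_\theta$.

\begin{lemma}\label{lem:simulate}
There is an explorer with $\acc(0)-\acc(1/8)\ge0.3$ that opens at most $q=8Q/\Delta$ vertices in expectation, for every choice of the skeleton and the active cells.
\end{lemma}

\begin{proof}
The explorer simulates the tester, generating the random IDs and list orders as they are needed. It assigns IDs to the two end vertices at the start. After that, the answer to a query is either known or determined by a single core ID. In particular, the answer to a switch slot depends only on whether one specified $u_x$ is active.

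When that ID has no label yet, it needs a uniformly random unassigned label from its class. For this purpose, order each class uniformly at random with the members of $S_0$ first, and take the first unassigned label. Since $S_0$ is a random sample, this is a uniformly random ordering of the class, so the label has the correct distribution. The label determines the skeleton degree, so the explorer can decide which slots of the vertex hold skeleton edges. It opens the vertex only when the tester queries such a slot. If the neighbor to be returned has no ID yet, it receives a random unused ID of its class.

At most $2Q+2\le4Q$ labels are ever assigned. The simulation is therefore exact if $\rho=1$ or if $S_0$ has at least $4Q$ vertices in each class. For large $C_0$ this fails with probability at most $0.01$, in which case the explorer just accepts. By Lemma~\ref{lem:goodbad}, $\acc(0)-\acc(1/8)\ge1/3-0.03\ge0.3$.

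The shuffled part of a list has at least $\Delta+1$ slots, and at most three of them hold skeleton edges. As long as fewer than $\Delta/2$ slots of an unopened vertex have been queried, the next query opens it with probability at most $6/\Delta$. At most $2Q/\Delta$ vertices ever have $\Delta/2$ or more queried slots. This gives the bound $8Q/\Delta$.
\end{proof}

\begin{lemma}\label{lem:hard}
For the explorer of Lemma~\ref{lem:simulate}, $|\acc(0)-\acc(1/8)|$ is at most a constant times each of
\[
\text{\rm(i)}\ \ \frac{qb}{L},\qquad
\text{\rm(ii)}\ \ \frac qL+\frac{W\rho^2b^2}{K},\qquad
\text{\rm(iii)}\ \ \frac qL\Bigl(1+\frac{mb^2}{KL}\Bigr)+\frac1n .
\]
\end{lemma}

\begin{proof}
We bound the derivative of $\acc$ at each $\theta\in[0,1/8]$, one window at a time, as in the Margulis--Russo formula.

Fix a window $j$. For a type $\mathsf T$, let \emph{run $\mathsf T$} be the execution in which window $j$ is given type $\mathsf T$ and all other random choices stay the same. Let $\chi_{\mathsf T}$ indicate that this run accepts, and let $N_{\mathsf T}$ be the number of vertices it opens in window $j$. Since $\acc$ is multilinear in the type distributions of the windows,
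\[
\acc'(\theta)=\sum_j\Ex[\chi_\tO+\chi_\tB-\chi_\tA-\chi_\tC].
\]
Put $q_j=\Ex[N_\tO+N_\tA+N_\tC+N_\tD]$. Each of these four types has probability at least $1/8$, so
\begin{equation}\label{eq:budget}
\sum_jq_j\le8q .
\end{equation}

Let $H$ be the event that run $\tO$ or run $\tA$ opens a vertex of $\alpha\cup\beta$. Let $H'$ be the event that run $\tO$ or run $\tC$ sees a vertex of $\gamma$. If $H$ fails, then run $\tO$ equals run $\tC$, and run $\tA$ equals run $\tB$. If $H'$ fails, then run $\tO$ equals run $\tA$, and run $\tC$ equals run $\tB$. In both cases the four indicators cancel. Hence
\begin{equation}\label{eq:russo}
|\acc'(\theta)|\le2\sum_j\Pr[H\cap H'] .
\end{equation}
We will use repeatedly that runs $\tO$ and $\tA$ do not depend on $\alpha,\beta$, and that runs $\tO$ and $\tC$ do not depend on $\gamma$.

\smallskip\noindent\emph{Proof of (i).}
A given vertex lies in $\alpha\cup\beta$ with probability at most $4b/L$. Thus $\Pr[H]\le4bq_j/L$, and (i) follows from \eqref{eq:budget} and \eqref{eq:russo}.

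\smallskip
For the other two bounds we have to control walks. The \emph{flanks} of a cell of size $t$ are the $t$ vertices just before it and the $t$ vertices just after it. A cell is \emph{near} if $S$ meets the cell or a flank, and \emph{remote} otherwise. A given cell is near with probability at most $3t\rho$.

\begin{claim}\label{cl:walk}
Consider the middle zone of window $j$ in any run, or its left or right zone in run $\tO$ or $\tA$. Let $t$ be the cell size of the zone. While at most $N$ vertices of the window have been opened, at most $4N/t$ remote cells of the zone contain a seen vertex.
\end{claim}

To see this, note that every seen vertex is joined to $S$ by a skeleton path whose other vertices have been opened. If the vertex lies in a remote cell, the path crosses a whole flank. Around a middle cell, skeleton edges join consecutive labels. In a window that is not cut they join labels at distance at most two, and left and right cells have even size. In both cases at least $t/2$ vertices of that flank have been opened. Each vertex lies in the flanks of at most two cells of the zone, which proves the claim.

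A zone has $L/t$ cells. Claim~\ref{cl:walk} therefore gives
\begin{equation}\label{eq:remote}
\Pr[H'\text{ and $\gamma$ is remote}]\le4q_j/L .
\end{equation}

\smallskip\noindent\emph{Proof of (ii).}
In the same way, the probability that $H$ holds while $\alpha$ and $\beta$ are both remote is at most $8q_j/L$. In the remaining case $\gamma$ is near, and so is $\alpha$ or $\beta$. These two events concern disjoint parts of the window, so they hold together with probability at most $3s\rho\cdot24b\rho=72\rho^2b^2/K$. Summing over $j$ gives (ii).

\smallskip\noindent\emph{Proof of (iii).}
By \eqref{eq:remote} it remains to bound the probability that $\gamma$ is near and $H$ holds. The number of near middle cells is at most three times the number of vertices of $S$ in the window. For large $C_1$, a Chernoff bound shows that it exceeds $m/2$ with probability at most $n^{-2}$. These exceptions contribute $O(1/n)$ to \eqref{eq:russo}.

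Now condition on $S$, with at most $m/2$ near middle cells, on the explorer's coins, and on all other windows. This determines run $\tO$. The probability that $\gamma$ is near and run $\tO$ opens a vertex of $\alpha\cup\beta$ is at most
\begin{equation}\label{eq:runO}
\frac{ms}{2L}\cdot\frac{4bN_\tO}{L}=\frac{2mb^2}{KL}\cdot\frac{N_\tO}{L}.
\end{equation}

We bound the contribution of run $\tA$ by comparing it with run $\tD$. For a near middle cell $c$, let run $\tA_c$ be run $\tA$ with $\gamma=c$, and let $N_c$ be the number of vertices it opens in the window. Put $r=\lfloor ms/8\rfloor$ and $\bar N_c=\min\{N_c,r+1\}$. Let $\mathcal K_c$ consist of the near middle cells, together with the middle cells in which run $\tA_c$ sees a vertex before its $(r+1)$st opening in the window (or during the whole run, if $N_c\le r$). By Claim~\ref{cl:walk}, $|\mathcal K_c|\le m/2+4r/s\le m$.

Let $\mathcal E_c$ be the event that $c$ is the only active cell of $\mathcal K_c$ in run $\tD$. Then
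\[
\Pr[\mathcal E_c]\ge\frac1m\Bigl(1-\frac1m\Bigr)^m\ge\frac1{4m}.
\]
On $\mathcal E_c$, run $\tD$ agrees with run $\tA_c$ until the latter ends or requests its $(r+1)$st opening in the window, so $N_\tD\ge\bar N_c$. The events $\mathcal E_c$ are disjoint, because every $\mathcal K_c$ contains all near middle cells. Therefore
\[
\sum_{c\text{ near}}\bar N_c\le4m\,\Ex[N_\tD].
\]
Over the choice of $\alpha$ and $\beta$, run $\tA_c$ opens a vertex of $\alpha\cup\beta$ with probability at most
\[
\min\Bigl\{1,\frac{4bN_c}{L}\Bigr\}\le\bar N_c\Bigl(\frac{4b}L+\frac1{r+1}\Bigr)\le\bar N_c\Bigl(\frac{4b}L+\frac8{ms}\Bigr).
\]
Since $\Pr[\gamma=c]=s/L$, the probability that $\gamma$ is near and run $\tA$ opens such a vertex is at most
\begin{equation}\label{eq:runA}
\frac sL\cdot4m\,\Ex[N_\tD]\Bigl(\frac{4b}L+\frac8{ms}\Bigr)=\Bigl(\frac{16mb^2}{KL}+32\Bigr)\frac{\Ex[N_\tD]}{L}.
\end{equation}
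Average \eqref{eq:runO} and \eqref{eq:runA} over the conditioning, add \eqref{eq:remote}, and sum over $j$ using \eqref{eq:budget}. This proves (iii).
\end{proof}

\subsection{Hardness of testing DFS numbering (proof of Theorem~\ref{thm:lb})}\label{sec:lb-final}

By Lemmas~\ref{lem:simulate} and~\ref{lem:hard}, each of (i)--(iii) is $\Omega(1)$. Put $y=\eps Q$. Then $q/L=O(y/(db))$, $\rho=O(y/k)$ and $m/L=O(y/k+\eps\log n/b)$. For every admissible $b$ we obtain, respectively,
\begin{align}
y&=\Omega(d),\label{eq:lb1}\\
y&=\Omega\bigl(\min\{db,\ \sqrt{kK/b}\}\bigr),\label{eq:lb2}\\
y&=\Omega\bigl(\min\{db,\ \sqrt{dkK/b},\ dK/(\eps\log n)\}\bigr).\label{eq:lb3}
\end{align}
In the following choices, $b$ is rounded down to a power of two.

If $d\le k^{1/4}$, take $b=(k/d)^{1/3}$. Then $K=\Theta(d)$, and \eqref{eq:lb2} gives
\begin{equation}\label{eq:lb4}
y=\Omega\bigl((d^2k)^{1/3}\bigr).
\end{equation}
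For fixed $d$ this is the claimed bound $Q=\Omega(k^{1/3}/\eps)$. In the remaining case $k<d^4$ that bound follows from \eqref{eq:lb1}.

For general $d$, rewrite \eqref{eq:U} as
\[
\eps U=\min\{dk^{1/3},\ (d^2k)^{1/3}+d^2/\eps,\ \sqrt{dk}+d\}.
\]
If $d\ge k$, then $\eps U\le2d$ and \eqref{eq:lb1} suffices. So let $d<k$, and put $V=\min\{dk^{1/3},\,d^2/\eps,\,\sqrt{dk}\}$. Take $b=V/d$, which lies in $[1,k^{1/3}]$. We have $\sqrt{dk}\ge db$, $d\sqrt{k/b}\ge db$ and $d^2/\eps\ge db$. Hence, whether $K=\Theta(b)$ or $K=\Theta(d)$, the bound \eqref{eq:lb3} gives $y=\Omega(V/\log n)$.

Finally, $\eps U\le2V+(d^2k)^{1/3}$. The last term is $O(y)$ by \eqref{eq:lb4} when $d\le k^{1/4}$, and it is at most $V$ when $k^{1/4}<d<k$. Thus $Q=\Omega(U/\log n)$. \qed

\section{Testing DFS numbering with $\widetilde O(U)$ queries}\label{sec:ub}

\begin{theorem}\label{thm:ub}
Let $3\le d\le n$ and $1/n\le\eps<1$. There are testers with one-sided error and the following query complexities:
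\begin{enumerate}
\item[\rm(a)] $O\bigl(d\log d\cdot n^{1/3}/\eps^{2/3}\bigr)$;
\item[\rm(b)] $O\bigl((d^{2/3}n^{1/3}/\eps^{2/3}+d^2/\eps^2)\log^3n\bigr)$;
\item[\rm(c)] $O\bigl((\sqrt{dn/\eps}+d/\eps)\log^4n\bigr)$.
\end{enumerate}
In particular, $O(U(n,d,\eps)\log^4n)$ queries suffice, and $O(n^{1/3}/\eps^{2/3})$ suffice for fixed $d$.
\end{theorem}

\paragraph{Outline.}
Section~\ref{sec:faults} defines faulty vertices and shows how to detect them. Section~\ref{sec:structure} shows that an $\eps$-far graph with few faulty vertices has many disjoint bicliques of conflicts, and Section~\ref{sec:conflicts} finds such bicliques by sampling. This already gives (a). For large $d$, computing $p(v)$ is much more expensive than querying a label or a slot. Testers (b) and (c) therefore use labels to decide which sampled vertices to examine.

\subsection{Navigating the forest of parents}\label{sec:faults}

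Whether or not the numbering is valid, the edges $\{p(v),v\}$ with $p(v)\ne0$ form a rooted forest. Order its roots, and the children of each vertex, by label. Let $\prec$ be the resulting preorder traversal order. We count every vertex among its own descendants, and write $z(u)$ for the last descendant of $u$ in $\prec$. Let $\nxt(x)$ be the successor of $x$ in $\prec$ if it lies in the same tree. Otherwise $\nxt(x)$ is undefined.

\begin{definition}
A vertex $x$ is \textbf{faulty} if at least one of the following holds:
\begin{enumerate}
\item[\rm(F1)] $\nxt(x)$ is defined and differs from $x+1$;
\item[\rm(F2)] some vertex $u$ with $z(u)=x$ has a neighbor larger than $x$.
\end{enumerate}
We write $f$ for the number of faulty vertices.
\end{definition}

A valid numbering has $f=0$. Indeed, by Fact~\ref{fact:char} the forest is the DFS forest, so $\prec$ is the order of the labels. Moreover, when the search finishes $u$, it has discovered all neighbors of $u$, and the last vertex discovered is $z(u)$.

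Let \textsc{Faults}$(\rho)$ be the procedure that samples vertices at rate $\rho$ and rejects if one of them is faulty. If $f\ge1/\rho$, it rejects with probability at least $1-1/e$.

\begin{lemma}\label{lem:faultcost}
On every input, \textsc{Faults}$(\rho)$ can be run with $O(\rho nd\log d)$ queries in expectation.
\end{lemma}

\begin{proof}
It suffices to show that checking all $n$ vertices separately has expected cost $O(nd\log d)$. Let \textsc{Child}$(a,c)$ read $a$, go through the neighbors $y>c$ of $a$ in increasing order, and return the first one with $p(y)=a$, if there is one. It tests $p(y)=a$ by querying the slots of $y$ in random order until it finds a neighbor strictly between $a$ and $y$, or runs out of slots.

To check $x$, call \textsc{Child}$(x,x)$. If this returns a vertex, that vertex is $\nxt(x)$, and no $u$ has $z(u)=x$. Otherwise start with $c=x$. While $p(c)\ne0$ and \textsc{Child}$(p(c),c)$ returns nothing, replace $c$ by $p(c)$. The vertex returned by the last call, if any, is $\nxt(x)$. The values taken by $c$ are exactly the vertices $u$ with $z(u)=x$, and all of them have been read. So we can decide both (F1) and (F2).

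Over all checks, a vertex $c$ occurs in the loop only for $x=z(c)$. There are thus at most $2n$ calls, and reading costs $O(nd)$ in total. The calls with the same first argument $a$ scan disjoint sets of neighbors, so each test $p(y)=a$ is made at most once. If $y$ has $r$ neighbors strictly between $a$ and $y$, this test costs $O(d/(r+1))$ in expectation. For fixed $y$, different $a$ give different $r$, so the tests on $y$ cost $O(d\log d)$ together.
\end{proof}

\subsection{Properties of labelings with few faulty vertices}\label{sec:structure}

\begin{claim}\label{cl:run}
Let $x\le y$, and suppose that no vertex in $[x,y)$ is faulty. If $x$ is a descendant of $u$, and $u$ has a neighbor $w\ge y$, then $x,x+1,\dots,y$ are descendants of $u$ and are consecutive in $\prec$.
\end{claim}

\begin{proof}
Let $i\in[x,y)$ be a descendant of $u$. As $w>i$ and (F2) does not hold for $i$, we have $i\ne z(u)$. So $\nxt(i)$ is defined and is a descendant of $u$. It equals $i+1$ because (F1) does not hold. The claim follows by induction.
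\end{proof}

The next lemma is the main tool of this section.

\begin{lemma}\label{lem:structure}
Let $[n]$ be partitioned into $h$ intervals. This partition can be refined into at most $6(h+2f)$ classes, not necessarily intervals, such that the following holds. If $v<v'$ lie in the same class, then every edge that conflicts with $v'$ also conflicts with $v$.
\end{lemma}

\begin{proof}
Split the intervals just after every faulty vertex $x$, and also just before $\nxt(x)$ when it is defined. This gives $r\le h+2f$ intervals, which we call \emph{pieces}. Treat $\{0\}$ as one additional piece. The class of $v$ is given by the pair $(I,J)$ of pieces with $p(v)\in I$ and $v\in J$.

\smallskip\noindent\emph{The classes are nested.}
Let $v<v'$ be in the same class, and let $\{u,w\}$ be an edge with $p(v')<u<v'<w$. Since $p(v')<u<v'$, the vertex $v'$ is not a descendant of $u$. Also, no vertex in $[v,v')$ is faulty.

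If $u\ge v$, then Claim~\ref{cl:run} with $(x,y)=(u,v')$ makes $v'$ a descendant of $u$, a contradiction. Hence $u<v$. Suppose next that $p(v)\ge u$. Then $u$ lies between $p(v')$ and $p(v)$, so it is in the same piece as $p(v)$. By Claim~\ref{cl:run} with $(x,y)=(u,p(v))$, the vertex $p(v)$ is a descendant of $u$, and then so is $v$. Applying the claim again with $(x,y)=(v,v')$ makes $v'$ a descendant of $u$, a contradiction. Thus $p(v)<u<v<w$, as required.

\smallskip\noindent\emph{There are few classes.}
At most $2r$ classes have $I=\{0\}$ or $I=J$. For every other nonempty class $(I,J)$, pick a member $v$ and put $c=p(v)$. Claim~\ref{cl:run} with $u=x=c$, $y=\max I$ and $w=v$ shows that the vertices of $[c,\max I]$ are consecutive in $\prec$.

The vertices of $[\min J,v]$ are also consecutive in $\prec$, by downward induction. Suppose that $y,\dots,v$ are consecutive within one tree and that $y>\min J$. Then $y$ is not a root, for otherwise $p(v)$ would be undefined as a parent or lie in $[y,v)$, whereas $0<p(v)<\min J$. So $y=\nxt(x)$ for some $x$. This $x$ is not faulty, since $y$ does not start a piece. Hence $x=y-1$.

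The two stretches are disjoint and $c\prec v$, so
\[
c\preceq\max I\prec\min J\preceq v .
\]
Place the vertices on a line in the order $\prec$, and draw an arc from $\max I$ to $\min J$ for each such class. Distinct classes give distinct arcs. Suppose that the arcs of $(I,J)$ and $(I',J')$ cross, say $\max I\prec\max I'\prec\min J\prec\min J'$. Stretches in different pieces are disjoint, so the corresponding vertices satisfy $c\prec c'\prec v\prec v'$. But $c\prec c'\prec v$ puts $c'$ in the subtree of a child of $c$ that comes before $v$. The child $v'$ of $c'$ is in that subtree too, so $v'\prec v$, a contradiction.

The arcs therefore form an outerplanar graph on at most $2r$ points, and there are at most $4r$ of them.
\end{proof}

A \emph{staircase} is a matching $(v_1,e_1),\dots,(v_t,e_t)$ in which $v_i$ conflicts with $e_j$ whenever $i\le j$. By Lemma~\ref{lem:structure}, the pairs of a matching whose vertices lie in one class form a staircase when sorted by vertex.

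A \emph{$g$-biclique} consists of $g$ vertices and $g$ edges such that each of the vertices conflicts with each of the edges. Bicliques are \emph{disjoint} if their vertex sets are disjoint and their edge sets are disjoint; their edges may share endpoints. In a staircase of length $t$, the first $\lceil t/2\rceil$ vertices and the last $\lceil t/2\rceil$ edges form a biclique.

\begin{lemma}\label{lem:cut}
Suppose that a matching of at least $\mu>0$ pairs is split into at most $h$ staircases. Let $g=\max\{1,\lfloor\mu/(4h)\rfloor\}$, so that $g\ge\mu/(8h)$. Then there are at least $\mu/(4g)$ disjoint $g$-bicliques, each contained in one staircase.
\end{lemma}

\begin{proof}
This is clear for $g=1$. Otherwise cut each staircase into consecutive parts of length $2g$. At most $2gh\le\mu/2$ pairs are left over, and each part contains a $g$-biclique.
\end{proof}

For large degrees we also need bicliques that are compact in the order of labels. The \emph{scale} of a conflicting pair $(v,\{u,w\})$ is the power of two $L$ with $L\le\min\{v-u,w-v\}<2L$. Its \emph{anchor} is an endpoint of the edge that is closest to $v$. There are at most $\Lambda=\lfloor\log_2n\rfloor+1$ scales. An \emph{$L$-block} is a set of the form $((j-1)L,jL]\cap[n]$.

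\begin{lemma}\label{lem:scale}
In any matching, the pairs of scale $L$ whose vertices lie in one $L$-block form a staircase.
\end{lemma}

\begin{proof}
Sort the pairs $(v_i,\{u_i,w_i\})$ by $u_i$. For $i\le j$ we have $p(v_i)<u_i\le u_j\le v_j-L<v_i<v_j+L\le w_j$.
\end{proof}

\subsection{Testing for conflicts}\label{sec:conflicts}

We use the following estimate throughout. If independent events have probabilities summing to $t$, then at least one of them occurs with probability at least $1-e^{-t}\ge\frac12\min\{1,t\}$.

Suppose that there are $N$ disjoint $g$-bicliques, and that we sample vertices at rate $\rho_1$ and slots at rate $\rho_2$. Designate one slot for each edge. A biclique is \emph{hit} if one of its vertices and one of its designated slots are sampled. These events are independent, so some biclique is hit with probability $\Omega(1)$ provided that
\begin{equation}\label{eq:hit}
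N\cdot\min\{1,g\rho_1\}\cdot\min\{1,g\rho_2\}\ge1 .
\end{equation}

\begin{lemma}\label{lem:pairs}
For every $\mu>0$ and integer $g\ge1$ there is a procedure that makes $O(dn/\sqrt{\mu g})$ queries in expectation and has the following property. If there are at least $\mu/g$ disjoint $g$-bicliques, then it finds a conflicting pair with probability $\Omega(1)$.
\end{lemma}

\begin{proof}
Sample vertices and slots at rate $\min\{1,1/\sqrt{\mu g}\}$. Read the sampled vertices, query the endpoint labels of the sampled edges, and compare. The left side of \eqref{eq:hit} is at least $\min\{N,Ng/\mu\}\ge1$.
\end{proof}

\subsubsection{Reading only the vertices close to sampled edges}

\begin{lemma}\label{lem:lazy}
For every power of two $\ell\le n$ there is a procedure that makes
\[
O\bigl(\Lambda^3(\sqrt{dn/\ell}/\eps+d^2/\eps^2)\bigr)
\]
queries in expectation and has the following property. If $G$ is $\eps$-far and $f<n/\ell$, then it finds a conflicting pair with probability $\Omega(1)$.
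\end{lemma}

\begin{proof}
Let $\mu=k/(8\Lambda)$. By Lemma~\ref{lem:dist}, there is a matching of at least $\mu$ pairs that all have the same scale $L$. Put $R=\max\{L,\ell\}$, so that there are at most $2n/R$ many $R$-blocks.

We can split the matching into at most $24n/R$ staircases, each with its vertices in one $R$-block. For $L\ge\ell$ this follows from Lemma~\ref{lem:scale}, and for $L<\ell$ from Lemma~\ref{lem:structure} applied to the $\ell$-blocks. Lemma~\ref{lem:cut} gives $N\ge\mu/(4g)$ disjoint $g$-bicliques, where $g=\max\{1,\lfloor\mu R/(96n)\rfloor\}$. In each of them, every vertex is within $3R$ of an endpoint of every edge, measured by labels.

The procedure tries all powers of two $R\in[\ell,n]$. For each it computes $g$ as above and sets
\[
t=\max\{g,\mu/4\},\qquad
\rho_2=\max\Bigl\{\frac1t,\frac1{\sqrt{dtg}}\Bigr\},\qquad
\rho_1=\frac1{tg\rho_2}.
\]
It samples vertices at rate $\rho_1$ and slots at rate $\rho_2$, and queries the labels of the sampled vertices and of the endpoints of the sampled edges. It then reads only those sampled vertices that are within $3R$ of such an endpoint, and looks for a conflict.

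For the correct $R$, every hit is detected. We have $g\rho_1\le1$, $g\rho_2\le1$ and $Ng\ge t$, so the left side of \eqref{eq:hit} equals $Ng/t\ge1$.

On every input, the expected number of vertices read is $O(dn\rho_2\cdot R\rho_1)$. The expected cost for one $R$ is therefore
\[
O\bigl(n\rho_1+dn\rho_2+d^2nR\rho_1\rho_2\bigr)
=O\Bigl(n\sqrt{\frac d{tg}}+\frac{dn}t+\frac{d^2nR}{tg}\Bigr).
\]
Since $t=\Omega(k/\Lambda)$ and $tg=\Omega(\eps^2nR/\Lambda^2)$, this is $O(\Lambda\sqrt{dn/\ell}/\eps+\Lambda^2d^2/\eps^2)$. There are at most $\Lambda$ values of $R$.
\end{proof}

\subsubsection{Examining only randomly chosen ranges of labels}

\begin{lemma}\label{lem:regions}
There is a procedure that makes $O(\Lambda^4(\sqrt{dn/\eps}+d/\eps))$ queries in expectation and finds a conflicting pair with probability $\Omega(1)$ whenever $G$ is $\eps$-far.
\end{lemma}

\begin{proof}
Split a matching of more than $k/8$ pairs into staircases by scale and block, as in Lemma~\ref{lem:scale}. Classify each staircase by its scale $L$, by the integer $i$ for which its length lies in $[2^i,2^{i+1})$, and by the index of its block modulo $5$. One of these at most $5\Lambda^2$ categories contains at least $k/(40\Lambda^2)$ pairs. The procedure tries all categories.

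For a given category, a \emph{region} is an $L$-block with the given residue, together with the two blocks on either side of it. Regions are disjoint. Put $g=\lceil2^{i-1}\rceil$ and $\mu=k/(160\Lambda^2)$. A staircase of the category has length less than $4g$ and contains a $g$-biclique. So for the correct category there are $N\ge\max\{1,\mu/g\}$ regions that each contain the vertices and the anchors of a $g$-biclique, and these bicliques are disjoint.

If $g>d$, they can be divided into at least $\mu/(2d)$ disjoint $d$-bicliques. We apply Lemma~\ref{lem:pairs}, at cost $O(n\sqrt{d/\mu})$.

If $g\le d$, put
\[
\sigma=\min\{1,\sqrt{d/\mu}\},\qquad
\tau=\min\{\sigma,1/g\},\qquad
\omega=\min\{1,1/(\mu\sigma\tau)\}.
\]
Choose each region independently with probability $\omega$. Take independent vertex samples $S_1$ at rate $\tau$ and $S_2$ at rate $\sigma$, and query their labels. Read the vertices of $S_1$ that lie in chosen regions. For each vertex of $S_2$ in a chosen region, query each of its slots with probability $1/g$, along with the label of the neighbor found. Then look for a conflict.

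Consider one of the $N$ regions, and suppose that it is chosen. A vertex of its biclique is read with probability at least $g\tau/2$. An anchor of $t\le g$ of its edges reveals one of them with probability at least $\sigma t/(2g)$, so some edge of the biclique is revealed with probability at least $\sigma/4$. Each of the $N$ regions thus yields a conflict with probability at least $\omega\sigma g\tau/8$, independently of the others. It remains to check that $N\omega\sigma g\tau\ge1$.
\begin{itemize}
\item If $\omega<1$, the product equals $Ng/\mu\ge1$.
\item If $\omega=\sigma=1$, it equals $N\ge1$.
\item If $\omega=1$ and $\sigma<1$, then $\mu>d\ge g$, and the product is at least $\mu\sigma\tau=\min\{d,\sqrt{d\mu}/g\}\ge1$.
\end{itemize}
Since $\sigma/g\le\tau\le\sigma$, the expected cost on every input is
\[
O(n\sigma+dn\omega\tau)=O\bigl(n\sigma+dn/(\mu\sigma)\bigr)=O\bigl(n\sqrt{d/\mu}+dn/\mu\bigr).
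\]
Summing over the categories gives the stated bound.
\end{proof}

\subsection{Putting it together: The proof of Theorem~\ref{thm:ub}}

Our procedures reject only after finding a faulty vertex or a conflicting pair, so they never reject a valid input. Their bounds on the expected cost hold on every input. It is therefore enough to reject $\eps$-far inputs with probability $\Omega(1)$. A constant number of repetitions raises this probability to $5/6$. Stopping and accepting after six times the bound on the expected cost then loses at most $1/6$, by Markov's inequality.

\paragraph{Part (a).}
Run \textsc{Faults}$(k^{-2/3})$. Then run the procedure of Lemma~\ref{lem:pairs} with $\mu=k/32$ and $g=\max\{1,\lfloor k^{1/3}/576\rfloor\}$. The expected cost is $O(nk^{-2/3}d\log d)=O(d\log d\cdot n^{1/3}/\eps^{2/3})$.

Let $G$ be $\eps$-far. If $f\ge k^{2/3}$, the first step rejects with constant probability. Otherwise, by Lemma~\ref{lem:dist} and Lemma~\ref{lem:structure} with $h=1$, a matching of at least $k/8$ pairs splits into at most $18k^{2/3}$ staircases. Lemma~\ref{lem:cut} gives at least $k/(32g)$ disjoint $g$-bicliques, so the second step rejects with constant probability.

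\paragraph{Part (b).}
The number $(n/(d\eps^2))^{1/3}$ lies in $[1,n]$. Round it down to a power of two $\ell$. Run \textsc{Faults}$(\ell/n)$, which handles the case $f\ge n/\ell$, and the procedure of Lemma~\ref{lem:lazy}, which handles the other case. Both $d\ell$ and $\sqrt{dn/\ell}/\eps$ are $O(d^{2/3}n^{1/3}/\eps^{2/3})$, so Lemmas~\ref{lem:faultcost} and~\ref{lem:lazy} give the stated cost.

\paragraph{Part (c).}
This is Lemma~\ref{lem:regions}. \qed

\section{Conclusions}

For fixed degree, testing DFS numbering has query complexity $\Theta(n^{1/3}/\eps^{2/3})$ throughout the range $1/n\le\eps\le10^{-4}$. For arbitrary degree, the complexity is given by \eqref{eq:U} up to polylogarithmic factors. We have not determined these factors. In both cases, allowing two-sided error gains nothing beyond the precision of our bounds.

The results also hold for \emph{finishing numbers}. By \cite[Appendix B]{CSW25}, a labeling of an undirected graph is the finishing order of some DFS exactly when the reversed labeling is a valid DFS numbering, so the two testing problems are equivalent.

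\appendix
\section{Repairing a numbering within the degree bound}\label{app:repair}

We prove the second statement of Lemma~\ref{lem:dist}, following the repair and degree reduction arguments of \cite{CSW25}. Let $\nu$ be the maximum size of a matching. We show that $8\nu$ edits make the numbering valid while keeping the maximum degree at most $d$.

To \emph{link} a vertex $y\ge2$ is to insert the edge $\{y-1,y\}$ if it is absent. Afterwards neither the vertex $y$ nor this edge is in a conflict, and $p$ is unchanged at all other vertices. So linking creates no conflict. For the same reason, no conflict is created by deleting an edge $\{u,w\}$ with $u<w-1$ and then linking $w$.

By K\H{o}nig's theorem, there is a set of $\nu$ vertices and edges that meets every conflicting pair, and each of its members occurs in such a pair. Link each of its vertices. Delete each of its edges and link the larger endpoint. After at most $2\nu$ edits there are no conflicts. At most $\nu$ edges were inserted, so the \emph{excess} $\sum_x\max\{0,\deg(x)-d\}$ is at most $2\nu$.

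It remains to lower the excess by one using at most three edits and creating no conflict. Call the edges $\{p(y),y\}$ \emph{tree edges}. Deleting any other edge leaves $p$ unchanged and so creates no conflict. Let $\deg(x)>d\ge3$. If $x$ lies on a non-tree edge, delete that edge.

Otherwise $x$ has at least three children. Let $y$ be the largest, so that $x<y-1$. The vertex $y-1$ has no larger neighbor: it is not adjacent to $y$ because $p(y)=x$, and an edge from $y-1$ to a vertex beyond $y$ would conflict with $y$. Delete $\{x,y\}$ and link $y$. Now $y-1$ lies on at most two tree edges, so if its degree exceeds $d$ we can delete a non-tree edge there. The excess at $x$ has dropped by one, and it has grown at no other vertex.

The total number of edits is at most $2\nu+3\cdot2\nu=8\nu$. If $G$ is $\eps$-far, it follows that $8\nu>k$. \qed

\end{document}
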